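\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathscr O}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\Cox}{\mathcal R}
\newcommand{\cone}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\eff}{Eff}
\DeclareMathOperator{\mov}{Mov}
\DeclareMathOperator{\nef}{Nef}

\title{\Large\bf A short proof of Ottem's theorem on hypersurfaces\\ in products of projective spaces}
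\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.2cm}

\begin{abstract}
We give a short proof of Ottem's description of the Cox rings and cones of divisors of hypersurfaces in $\PP^m\times\PP^n$. For $m=1$, the Cox ring is obtained from a polynomial ring by flat base change. The hypersurfaces which are not Mori dream spaces are treated by computing one line bundle on the product of an elliptic curve and a projective space, with no use of semistability.
\end{abstract}

\section{Introduction}

Let $X=\{f=0\}\subset \PP^m\times\PP^n$ be a hypersurface of dimension at least three and bidegree $(d,e)$, where $d,e\ge1$. Its Picard group is freely generated by the pullbacks $H_1,H_2$ of the two hyperplane classes, so its Cox ring is
$$\Cox(X)=\bigoplus_{a,b\in\ZZ}H^0(X,aH_1+bH_2).$$
If $X$ is normal and $\QQ$-factorial, it is a \emph{Mori dream space} exactly when this ring is finitely generated \cite[Proposition 2.9]{HK}. Ottem \cite{Ott} determined when this happens and computed the nef, movable and effective cones. The main case is $m=1$, where we write
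$$f=x_0^df_0+x_0^{d-1}x_1f_1+\dots+x_1^df_d$$
with $f_i\in k[y_0,\dots,y_n]$ of degree $e$. We put $E=eH_2-H_1$ and $\cone{D,D'}=\RR_{\ge0}D+\RR_{\ge0}D'$. Our aim is a simpler proof of the following result \cite[Theorem 1.1]{Ott}.

\begin{theorem}[Ottem]\label{main}
Let $X$ be as above.

\smallskip\noindent{\rm(a)} If $m,n\ge2$ and $X$ is normal and $\QQ$-factorial, then $X$ is a Mori dream space with $\Cox(X)=k[x_0,\dots,x_m,y_0,\dots,y_n]/(f)$ and $\eff(X)=\mov(X)=\nef(X)=\cone{H_1,H_2}$.

\smallskip\noindent{\rm(b)} Let $X\subset\PP^1\times\PP^n$ be general, with $d\le n$ or $e=1$. Then $X$ is a Mori dream space. For $d\le n$,
\begin{equation}\label{pres}
\Cox(X)=k[x_0,x_1,y_0,\dots,y_n,z_1,\dots,z_d]/I,
\end{equation}
where $I=(f_0+x_1z_1,\ f_1-x_0z_1+x_1z_2,\ \dots,\ f_{d-1}-x_0z_{d-1}+x_1z_d,\ f_d-x_0z_d)$. Moreover:
\begin{enumerate}[(i)]
\item For $d=1$, the map $X\to\PP^n$ is the blow-up of $\{f_0=f_1=0\}$, its exceptional divisor has class $E$, and
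$$\eff(X)=\cone{H_1,E},\qquad \mov(X)=\nef(X)=\cone{H_1,H_2}.$$
\item For $1<d<n$, there is a small modification $\phi:X\dashrightarrow X^+$ with $X^+$ smooth and $\mov(X)=\nef(X)\cup\phi^*\nef(X^+)$, and
$$\eff(X)=\mov(X)=\cone{H_1,E},\qquad \nef(X)=\cone{H_1,H_2}.$$
\item For $d=n$, the system $|E|$ is base-point free and gives a contraction onto $\PP^{n-1}$, and
$$\eff(X)=\mov(X)=\nef(X)=\cone{H_1,E}.$$
\item For $e=1$, the map $X\to\PP^1$ is a $\PP^{n-1}$-bundle, and $\Cox(X)$ is a polynomial ring.
\end{enumerate}

\noindent{\rm(c)} Let $X\subset\PP^1\times\PP^n$ be very general, with $d\ge n+1$ and $e\ge2$. Then
$$\overline{\eff}(X)=\overline{\mov}(X)=\nef(X)=\cone{H_1,\ neH_2-dH_1},$$
no positive multiple of $neH_2-dH_1$ is effective, and $X$ is not a Mori dream space.
\end{theorem}

The wording in \cite{Ott} also asserts \eqref{pres} when $e=1$ and $d>n$. Pollock, Ito and Szendr\H{o}i \cite{PIS} observed that it is false there. Section \ref{linear} shows why and gives the correct ring.

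Parts (b) and (c) each rest on one observation. For (b), the generators of $I$ say that a binary form is a linear form times a form of degree $d-1$. The universal such factorization is described by the polynomial ring $k[x,z]$, and $\Cox(X)$ is a flat base change of it. For (c), in every bidegree under consideration there is a hypersurface whose support is the image of a product $A\times\PP^{n-1}$, with $A$ an elliptic curve. On this product $neH_2-dH_1$ becomes the exterior product of $\OO(ne)$ with a non-torsion line bundle of degree zero. It is then evident that it is nef and has no effective multiple.

\section*{Relation to earlier proofs}

Ottem obtains \eqref{pres} by first constructing $X^+$ as a determinantal variety. He then finds generators using Mumford's theorem on multiplication maps and an Eagon--Northcott complex, and finds the relations by a primality argument and a dimension count. Ito \cite{Ito} proved the Mori dream property independently, and \cite{PIS} computes the ring through \v Cech cohomology and syzygies. The shortest earlier method that we know is that of Herrera, Laface and Ugaglia \cite{HLU}, also used by Denisi and Laface \cite{DL}. It expresses $\Cox(X)$ as an intersection of two localizations, and identifies the ring in \eqref{pres} with this intersection by elimination and a depth computation. These papers also treat more general situations. We share with \cite{HLU} the step of extending sections in codimension two. After that, base change produces generators and relations together, so there is no candidate ring whose properties have to be checked.

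For (c), the only earlier proof that we know is Ottem's; the weighted version in \cite{Den} is deduced from it. We keep his idea of specializing to the image of a projective bundle over an elliptic curve. His argument uses Atiyah's existence theorem, the semistability of symmetric powers, Jordan--H\"older filtrations, a proof that the bundle maps birationally to its image, an asymptotic Riemann--Roch estimate, and a deformation lemma of Mourougane \cite{Mou}. None of these is needed below. We use instead the direct image of a line bundle under an isogeny. Such bundles were studied by Oda \cite{Oda}, and their splitting after a further isogeny is familiar from Mukai's work \cite{Muk}; we prove what we need in Lemma \ref{bundle}. Specialization to the image of a product already appears in \cite{Mou}, under a divisibility condition on the bidegree.

\section*{Notation}

As in \cite{Ott}, the field $k$ is algebraically closed, uncountable and of characteristic $0$. A property holds for \emph{very general} $X$ if it holds on a countable intersection of non-empty open subsets of the linear system. Projective bundles parametrize quotients of rank one. The equality $\Pic(X)=\ZZ H_1\oplus\ZZ H_2$ is the Grothendieck--Lefschetz theorem: a reduced ample divisor in a smooth projective variety of dimension at least four has the same Picard group as that variety \cite[Exp.~XII]{SGA2}, \cite[Example 3.1.25]{Laz}.

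We use the following facts from \cite[\S\S1.2, 1.4, 2.2]{Laz}. Ampleness is open in proper families, and the sum of a nef and an ample class is ample. Nefness can be tested after a proper surjective pullback. Finally, $\nef\subset\overline\mov\subset\overline\eff$, and the last cone contains no line and has the big cone as its interior.

\section*{The case $m,n\ge2$}

For (a) we recall the argument of \cite{Ott}. By the K\"unneth formula, every line bundle on $\PP^m\times\PP^n$ has vanishing $H^1$. The ideal sequence of $X$ therefore gives $\Cox(X)=k[x,y]/(f)$. Hence $X$ is a Mori dream space and $\eff(X)=\cone{H_1,H_2}$. Since $H_1$ and $H_2$ are base-point free, the three cones agree.

From now on $m=1$ and $n\ge3$.

\section{Mori dream hypersurfaces and binary forms}\label{mds}

In this section $d\le n$ and $X$ is general, hence smooth. Let $V_d$ be the space of binary forms $F=\sum_i u_is^{d-i}t^i$ of degree $d$. We regard the equation of $X$ as a morphism
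$$\gamma:\Aff^{n+1}\to V_d,\qquad y\mapsto F_y=\sum_i f_i(y)s^{d-i}t^i .$$
This morphism is flat. Indeed, as $d\le n$, the general forms $f_0,\dots,f_d$ can be completed to forms $f_0,\dots,f_n$ of degree $e$ with no common zero in $\PP^n$. These define a finite, hence flat, morphism $\Aff^{n+1}\to\Aff^{n+1}$, and $\gamma$ is its composite with a linear projection. The locus $W=\{f_0=\dots=f_d=0\}\subset\PP^n$ is empty for $d=n$ and has dimension $n-d-1$ otherwise.

\subsection{The Cox ring}

\begin{proposition}\label{cox}
The ring $\Cox(X)$ is given by \eqref{pres}, where the variables $x$, $y$, $z$ have degrees $H_1$, $H_2$, $E$ respectively. In particular, $X$ is a Mori dream space.
\end{proposition}

\begin{proof}
Let $U=\{(x,F):F(x)=0\}\subset\PP^1\times V_d$. A form vanishes at $x$ if and only if it factors as
\begin{equation}\label{factor}
F=(x_0t-x_1s)\,G,\qquad G=\sum_{j=1}^d z_js^{d-j}t^{j-1},
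\end{equation}
and $G$ is then unique. Thus $U$ is the total space of $\OO_{\PP^1}(-1)^{\oplus d}$, with fibre coordinates $z_j\in H^0(U,\OO(-1))$. Consequently
$$\bigoplus_{a\in\ZZ}H^0(U,\OO(a))=\bigoplus_{a\in\ZZ}\ \bigoplus_{\alpha\in\ZZ_{\ge0}^d}H^0(\PP^1,\OO(a+|\alpha|))\,z^\alpha=k[x_0,x_1,z_1,\dots,z_d].$$
By \eqref{factor}, the coordinates of $V_d$ are $u_i=x_0z_i-x_1z_{i+1}$, where $z_0=z_{d+1}=0$.

The pullback of $U$ by $\gamma$ is $X'=\{f=0\}\subset\PP^1\times\Aff^{n+1}$. Global sections commute with flat base change \cite[III.9.3]{Har}, so
$$\bigoplus_{a\in\ZZ}H^0(X',\OO(a))=k[x,z]\otimes_{k[u]}k[y]=k[x,y,z]/I.$$
The hypersurface $X'$ is Cohen--Macaulay, and $\PP^1\times\{0\}$ has codimension $n\ge2$ in it. Removing this subset therefore does not change the left-hand side. What remains is the $\mathbb G_m$-bundle $\operatorname{Spec}_X\bigoplus_{b\in\ZZ}\OO_X(bH_2)$ over $X$, so the left-hand side is $\Cox(X)$. The relations show that $\deg z_j=E$.
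\end{proof}

\subsection{The cones and the birational models}

The degrees of the generators lie in $\cone{H_1,E}$, and only the monomials in $z$ have degree on the ray of $E$. Since $I\subset(x,y)$, we get
\begin{equation}\label{eff}
\bigoplus_{c\ge0}H^0(X,cE)=k[z_1,\dots,z_d]\qquad\text{and}\qquad\eff(X)=\cone{H_1,E}.
\end{equation}
By \eqref{factor}, all the $z_j$ vanish exactly where $F_y=0$. So the base locus of $|E|$ is $\PP^1\times W$. If $d<n$, this locus has codimension $d$ in $X$ and contains a curve $\PP^1\times\{w\}$, on which $aH_1+bH_2$ has degree $a$. Together with \eqref{eff}, this gives
$$\nef(X)=\cone{H_1,H_2}\qquad\text{for }d<n.$$

\begin{proof}[Proof of Theorem \ref{main}(b)(i)--(iii)]
(i) As $f_0,f_1$ is a regular sequence, $X=\{x_0f_0+x_1f_1=0\}$ is the blow-up of $W$. From $f_0=-x_1z_1$ and $f_1=x_0z_1$ we see that the exceptional divisor is $\{z_1=0\}$. Every monomial of degree $aH_1+bH_2$ with $a<0$ is divisible by $z_1$, so $\mov(X)=\cone{H_1,H_2}$.

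(ii) Since $d\ge2$, the class $E$ is movable, and so $\mov(X)=\eff(X)$. To obtain $X^+$ we record the other factor in \eqref{factor}. Let $\PP^{d-1}$ be the space of lines in $V_{d-1}$, and put
$$X^+=\{([G],y): G\text{ divides }F_y\}\subset\PP^{d-1}\times\PP^n .$$
This is the zero scheme of the section of $Q\boxtimes\OO(e)$ induced by $f$, where $Q$ is the bundle of rank $d-1$ with fibre $V_d/V_1G$ at $[G]$. As $f$ varies, these sections generate $Q\boxtimes\OO(e)$. By Bertini's theorem, $X^+$ is smooth of pure dimension $n$.

Where $F_y\ne0$, each factor in \eqref{factor} is recovered from the other by division. This gives an isomorphism
$$\phi:X\setminus(\PP^1\times W)\longrightarrow X^+\setminus(\PP^{d-1}\times W),\qquad (x,y)\mapsto(z,y).$$
The removed sets have codimensions $d$ and $2$, so $X^+$ is irreducible and $\phi$ is a small modification. The two hyperplane classes on $X^+$ are nef and correspond to $E$ and $H_2$. Conversely, suppose that $aE+bH_2$ is nef on $X^+$. Then $b\ge0$ by \eqref{eff}, and $a\ge0$ because $a$ is the degree on a line in $\PP^{d-1}\times\{w\}$. Hence $\phi^*\nef(X^+)=\cone{H_2,E}$, which gives the decomposition of $\mov(X)$.

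(iii) Here $W$ is empty, so $E$ is base-point free and the three cones agree. By \eqref{eff}, the morphism $X\to\PP^{n-1}$ given by $|E|$ is the map to the Proj of the full section ring of $E$. It is therefore surjective with connected fibres.
\end{proof}

\section{Hypersurfaces of bidegree $(d,1)$}\label{linear}

Let $e=1$ and let $d$ be arbitrary. A general equation is $f=\sum_i g_i(x)y_i$, where the $g_i$ have no common zero. Thus $X=\PP(\F)$, where $\F$ is the cokernel of $(g_i):\OO_{\PP^1}(-d)\to\OO_{\PP^1}^{\oplus n+1}$, a vector bundle of rank $n$ and degree $d$. Writing $\F=\bigoplus_i\OO(a_i)$, we find
$$\Cox(X)=\bigoplus_{a\in\ZZ,\ b\ge0}H^0(\PP^1,S^b\F\otimes\OO(a))=k[x_0,x_1,w_1,\dots,w_n],\qquad \deg w_i=H_2-a_iH_1 .$$
This proves (iv) and finishes part (b). If $d>n$, then some $a_i$ is at least $2$. The degree of $w_i$ then lies outside $\cone{H_1,E}$, which is why \eqref{pres} fails in this range.

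\section{Hypersurfaces which are not Mori dream spaces}

Now let $d>n$ and $e\ge2$, and put $L=\OO_{\PP^1\times\PP^n}(-d,ne)$. We first find one hypersurface on which $L$ is nef and has no effective multiple, and then deform it.

\subsection{A hypersurface covered by a product}

Let $A$ be an elliptic curve and let $[n]:A\to A$ be multiplication by $n$. Let $q:A\to C=A/\Gamma$ be the quotient by a subgroup of order $n$. Since $e\ge2$, there is a morphism $p:C\to\PP^1$ of degree $e$. Choose a line bundle $N$ of degree $d$ on $A$ such that the line bundle
$$\eta=N^{ne}\otimes(p\circ q)^*\OO_{\PP^1}(-d),$$
which has degree zero, is not torsion. (If a first choice of $N$ fails, twist it by any non-torsion element of $\Pic^0(A)$.) Put $\E=q_*N$ and $M=[n]^*N$.

\begin{lemma}\label{bundle}
The bundle $\E$ is globally generated of rank $n$ and degree $d$, and $[n]^*q^*\E\simeq M^{\oplus n}$.
\end{lemma}

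\begin{proof}
The rank is $\deg q=n$, and $\deg\E=\chi(\E)=\chi(N)=d$. For every $c\in C$ we have $H^1(C,\E(-c))=H^1(A,N(-q^*c))=0$, because $d-n>0$. So $\E$ is globally generated.

As $q$ is \'etale and Galois, $q^*\E=\bigoplus_{\sigma\in\Gamma}t_\sigma^*N$, where $t_\sigma$ is translation by $\sigma$. By the theorem of the square, $\sigma\mapsto t_\sigma^*N\otimes N^{-1}$ is a homomorphism $\Gamma\to\Pic^0(A)$, so its values are $n$-torsion. Since $[n]^*$ acts on $\Pic^0(A)$ as multiplication by $n$ \cite[\S\S6, 8]{Mum}, each summand pulls back to $M$.
\end{proof}

\begin{lemma}\label{product}
There are a prime divisor $Z\subset\PP^1\times\PP^n$, an integer $r\ge1$ and a surjective morphism $\nu:A\times\PP^{n-1}\to Z$ such that $rZ$ has bidegree $(d,e)$ and
$$\nu^*L\simeq\eta^n\boxtimes\OO(ne).$$
\end{lemma}

\begin{proof}
Let $\pi:Y=\PP(\E)\to C$ be the projection. The line bundle $\OO_Y(1)$ is globally generated and $\dim Y=n$, so $n+1$ general sections define a morphism $g:Y\to\PP^n$. Let $h=(p\circ\pi,g):Y\to\PP^1\times\PP^n$ and $Z=h(Y)$. By the projection formula,
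$$h_*[Y]\cdot H_2^n=\deg\E=d,\qquad h_*[Y]\cdot H_1H_2^{n-1}=\deg p=e.$$
Hence $Z$ is a divisor, and $h_*[Y]=rZ$ has bidegree $(d,e)$.

By Lemma \ref{bundle}, the pullback of $Y$ along $q\circ[n]:A\to C$ is $\PP(M^{\oplus n})=A\times\PP^{n-1}$. Let $\nu$ be the composite $A\times\PP^{n-1}\to Y\to Z$. Then
$$\nu^*\OO(0,1)=[n]^*N\boxtimes\OO(1),\qquad \nu^*\OO(1,0)=[n]^*(p\circ q)^*\OO_{\PP^1}(1)\boxtimes\OO,$$
and so $\nu^*L=[n]^*\eta\boxtimes\OO(ne)=\eta^n\boxtimes\OO(ne)$.
\end{proof}

\subsection{The very general hypersurface}

\begin{theorem}\label{nef}
On a very general hypersurface $X$ of bidegree $(d,e)$, with $d>n$ and $e\ge2$, the line bundle $L$ is nef and $H^0(X,L^c)=0$ for all $c\ge1$.
\end{theorem}

\begin{proof}
The line bundle $\eta^n\boxtimes\OO(ne)$ is nef. Its positive powers have no sections, being non-trivial of degree zero on every curve $A\times\{\mathrm{pt}\}$. As $\nu$ is surjective and $Z$ is integral, $L|_Z$ has the same two properties.

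They also hold on the hypersurface $X_0=rZ$. Nefness depends only on the support. The sheaf $L^c|_{X_0}$ has a filtration with quotients $L^c(-jZ)|_Z$ for $0\le j<r$. Each quotient embeds in $L^c|_Z$, because $\OO(jZ)$ is globally generated on $\PP^1\times\PP^n$. Thus $H^0(X_0,L^c)=0$.

Now consider the flat family of all hypersurfaces $X$ of bidegree $(d,e)$. For each $c\ge1$, the two conditions
$$H^0(X,L^c)=0,\qquad (L^c\otimes\OO(1,1))|_X\ \text{ is ample}$$
are open, the first by semicontinuity \cite[III.12.8]{Har}. Both hold for $X_0$, so a very general $X$ satisfies them for all $c$. Letting $c\to\infty$ in the second shows that $L|_X$ is nef.
\end{proof}

\begin{corollary}
Part {\rm(c)} of Theorem \ref{main} holds.
\end{corollary}

\begin{proof}
The classes $H_1$ and $L$ are nef and not proportional. Neither is big, since $H_1^n=0$ and $L$ has no effective multiple. They therefore span the two boundary rays of the plane cone $\overline\eff(X)$, and
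$$\cone{H_1,L}\subset\nef(X)\subset\overline\mov(X)\subset\overline\eff(X)=\cone{H_1,L}.$$
If $\Cox(X)$ were finitely generated, the degrees of its generators would span $\overline\eff(X)$, and one of them would lie on the ray of $L$. This contradicts Theorem \ref{nef}, so $X$ is not a Mori dream space.
\end{proof}

\begin{remark}
The proof of Theorem \ref{nef} applies unchanged to $n=2$. It also works over an uncountable algebraically closed field of any characteristic: one takes $A$ ordinary, so that it has a point of order $n$.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{Den} F.~A. Denisi, \emph{Birational geometry of hypersurfaces in products of weighted projective spaces}, arXiv:2411.04673.
\bibitem{DL} F.~A. Denisi and A. Laface, \emph{Remarks on hypersurfaces in $\mathbf P^1\times Z$}, arXiv:2605.29515.
\bibitem{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.
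\bibitem{Har} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.
\bibitem{HLU} C. Herrera, A. Laface and L. Ugaglia, \emph{The Cox ring of an embedded variety}, arXiv:2411.17370.
\bibitem{HK} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000), 331--348.
\bibitem{Ito} A. Ito, \emph{Examples of Mori dream spaces with Picard number two}, Manuscripta Math. 145 (2014); arXiv:1304.8005.
\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.
\bibitem{Mou} C. Mourougane, \emph{Families of hypersurfaces of large degree}, J. Eur. Math. Soc. 14 (2012); arXiv:0910.1435.
\bibitem{Muk} S. Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. 18 (1978), 239--272.
\bibitem{Mum} D. Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.
\bibitem{Oda} T. Oda, \emph{Vector bundles on an elliptic curve}, Nagoya Math. J. 43 (1971), 41--72.
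\bibitem{Ott} J.~C. Ottem, \emph{Birational geometry of hypersurfaces in products of projective spaces}, Math. Z. 280 (2015); arXiv:1305.0537.
\bibitem{PIS} A. Pollock, A. Ito and B. Szendr\H{o}i, \emph{On the Cox rings of some hypersurfaces}, arXiv:2504.07591.
\end{thebibliography}

\end{document}
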